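# Tits' Centre Conjecture for fixed point subcomplexes: a proof from first principles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the spherical building of a connected reductive group $G$, and let $H\le G$. Bate, Martin and Röhrle proved that if the fixed point complex $X^H$ is contractible, then its stabilizer in $G$ stabilizes one of its simplices. We give a short proof that quotes only textbook facts about algebraic groups. It uses neither the theory of complete reducibility nor the Hilbert–Mumford theorem. A short supplement identifies a centre fixed by all building automorphisms that stabilize $X^H$.

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field $k$ of any characteristic. Its building $X$ has one simplex $x_P$ for each proper parabolic subgroup $P$. For a subgroup $H$, the subcomplex $X^H$ consists of the $x_P$ with $H\subseteq P$. It is always convex. We write $N_G(Y)$ for the stabilizer of a subcomplex $Y$.

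**Theorem A** ([BMR09, Thm. 3.1]). *If $Y=X^H$ is contractible, then some simplex of $Y$ is stabilized by $N_G(Y)$.*

### Previous proofs

1. The original proof [BMR09] is a brief deduction from two substantial results. One is Serre's theorem that $X^H$ is contractible exactly when $H$ is not $G$-completely reducible [Se]. The other says that normal subgroups of $G$-completely reducible groups are $G$-completely reducible [BMR05, Thm. 3.10]. This comes from identifying complete reducibility with Richardson's strong reductivity and applying a theorem of Martin [Ma]. Martin's theorem rests on Richardson's closed-orbit criterion [Ri] and on Hilbert–Mumford–Kempf–Rousseau theory.

2. The most direct earlier proof I know is that of Bate, Martin, Röhrle and Tange [BMRT, Thm. 5.31]. It also covers algebraic automorphisms of $G$. They develop uniform $S$-instability, introduce generic tuples, and characterize complete reducibility by closedness of their orbits. With these tools they attach an optimal parabolic subgroup to every subgroup of $G$. The method is extended in [BMR12].

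3. The Centre Conjecture for all convex subcomplexes of thick spherical buildings was proved case by case in [MT], [LR] and [RC13]. For chamber subcomplexes there is another proof in [MW].

### What is new

The new step is Proposition 1: *a single nonzero function on $G$ is driven to zero by all the cocharacters belonging to top-dimensional simplices of $Y$.* This set of cocharacters is visibly stable under $N_G(Y)$. The function may therefore be built from arbitrary choices, and nothing has to be shown to be canonical.

This removes the normal subgroup theorem, the closed-orbit criterion, the Hilbert–Mumford theorem and the theory of $S$-instability. Of Serre's theorem, only the observation that a contractible $d$-complex contains no $d$-sphere is needed.

The remaining ingredients are old. Conjugation orbits of tuples come from Richardson [Ri], and Levi spheres from Serre [Se]. Linearizing by functions that vanish on an invariant closed set comes from Kempf [Ke]. Lemma 2 is the shortest-vector argument of Kempf [Ke] and Rousseau [Ro], in Hesselink's form for sets of vectors [He]. Proofs 1 and 2 also depend on that argument. We prove it in full, so Section 3 contains all the work.

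Section 4 is not needed for Theorem A. It obtains the following from the same construction.

**Theorem B.** *Give $X$ its usual spherical metric, and let $Y=X^H$ be contractible.*

1. *$Y$ lies in the closed ball of radius $\pi/2$ about one of its points.*
2. *The barycentres of the top-dimensional simplices of $Y$ lie in a ball of radius less than $\pi/2$. Their circumcentre lies in $Y$ and is fixed by every automorphism of $X$ that stabilizes $Y$.*

The existence of a centre for all automorphisms is known from the case-by-case work. Part (2) gives a uniform proof and an explicit centre, which I have not found in the literature. Part (1) answers a question of Kleiner and Leeb [KL, Question 1.5] for these subcomplexes. See [RC14] for related results on top-dimensional fixed point sets.

## 2. Textbook facts

Dividing by the connected centre does not change the building, so we assume that $G$ is semisimple. For a maximal torus $T$, let $\Lambda(T)$ be its cocharacter lattice, and put $V_T=\Lambda(T)\otimes\mathbb R$. We write $g\cdot\lambda$ for the cocharacter $t\mapsto g\lambda(t)g^{-1}$.

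Let $\|\lambda\|^2$ be the sum of the squares of the weights of $\lambda$ on $\operatorname{Lie}G$, counted with multiplicity. This is invariant under conjugation. On $\Lambda(T)$ it is the positive definite integral form $\sum_\alpha\langle\alpha,\lambda\rangle^2$, where $\alpha$ runs over the roots.

We use the following facts; see [Sp, Chs. 2, 6 and 8].

**(F1)** The set
$$P_\lambda=\{g\in G:\ \lim_{t\to0}\lambda(t)g\lambda(t)^{-1}\text{ exists}\}$$
is a parabolic subgroup, proper if $\lambda\ne0$. Every parabolic subgroup has this form. The limits lie in the centralizer $C_G(\lambda)$ of the image of $\lambda$.

If $\lambda\in\Lambda(T)$, then $P_\lambda$ is generated by $T$ and the root groups with $\langle\alpha,\lambda\rangle\ge0$. The group $C_G(\lambda)$ is generated by $T$ and the root groups with $\langle\alpha,\lambda\rangle=0$.

**(F2)** A parabolic subgroup is its own normalizer, and its maximal tori are conjugate within it. Any two parabolic subgroups contain a common maximal torus of $G$.

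**(F3)** An orbit of an algebraic group is open in its closure. The right translates of a function in $k[G]$ span a finite-dimensional rational $G$-module.

Recall also that the apartment of $T$ in $X$ is the unit sphere of $V_T$, triangulated by the root hyperplanes. For $0\neq\lambda\in\Lambda(T)$, the point $\lambda/\|\lambda\|$ lies in the interior of $x_{P_\lambda}$.

## 3. Proof of Theorem A

Let $Y=X^H$ be contractible, and in particular nonempty. Put $d=\dim Y$ and $K=N_G(Y)$. Call a nonzero cocharacter $\lambda$ **top** if $x_{P_\lambda}$ is a $d$-simplex of $Y$. Top cocharacters exist by (F1), and $K$ permutes them.

Let $G$ act on $k[G]$ by right translation: $(af)(g)=f(ga)$.

**Proposition 1.** *There is a nonzero $f\in k[G]$ such that, for every top $\lambda$, all $\lambda$-weights occurring in $f$ are positive.*

*Proof.* **Step 1: $H$ centralizes no conjugate of a top cocharacter.**

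Suppose that $H$ centralizes such a conjugate $\nu$. Choose $T$ with $\nu\in\Lambda(T)$, and let $S$ be the unit sphere of
$$\{v\in V_T:\ \langle\alpha,v\rangle=0\text{ for every root }\alpha\text{ with }\langle\alpha,\nu\rangle=0\}.$$
This is a subcomplex of the apartment of $T$. The interior of the $d$-simplex $x_{P_\nu}$ is open in $S$, so $S$ is a $d$-sphere.

By (F1), the parabolic subgroup of each simplex of $S$ contains $C_G(\nu)$, and hence $H$. Thus $S\subseteq Y$. The sum of the $d$-simplices of $S$ is a nonzero reduced cycle modulo $2$. It is not a boundary in $Y$, because $Y$ has no $(d+1)$-simplices. This contradicts contractibility.

**Step 2: construction of $f$.**

By the descending chain condition on closed subsets of $G$, there is a tuple $\mathbf h=(h_1,\dots,h_n)\in H^n$ with the same centralizer as $H$. Let $G$ act on $G^n$ by simultaneous conjugation. The set
$$Z=\overline{G\cdot\mathbf h}\smallsetminus G\cdot\mathbf h$$
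is $G$-stable, and it is closed by (F3). Choose $F\in k[G^n]$ with $F|_Z=0$ and $F(\mathbf h)=1$. Put
$$f(g)=F(g\cdot\mathbf h).$$
Then $f(1)=1$, so $f\neq0$.

Let $\lambda$ be top. Since $H\subseteq P_\lambda$, the limit $\mathbf h_0=\lim_{t\to0}\lambda(t)\cdot\mathbf h$ exists, and $\lambda$ centralizes it. If $\mathbf h=g\cdot\mathbf h_0$ for some $g$, then $g\cdot\lambda$ centralizes $\mathbf h$ and hence $H$, contrary to Step 1. Therefore $\mathbf h_0\in Z$.

Write $f=\sum_i f_i$, where $f_i$ has $\lambda$-weight $i$. For every $g\in G$,
$$\sum_i t^if_i(g)=F\bigl(g\lambda(t)\cdot\mathbf h\bigr).\tag{1}$$
The right side is a polynomial in $t$ with constant term $F(g\cdot\mathbf h_0)=0$. Hence $f_i=0$ for all $i\le0$. ∎

Now let $\Omega$ be a nonempty set of nonzero vectors in a finite-dimensional rational $G$-module $E$. For a cocharacter $\lambda$, let $m(\lambda)$ be the least $\lambda$-weight occurring in any element of $\Omega$.

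**Lemma 2** (Kempf, Rousseau, Hesselink). *Suppose that $m$ takes a positive value. Then $m(\lambda)/\|\lambda\|$ attains a maximum $c>0$ at some $\mu\neq0$, and every $g\in G$ with $g\Omega=\Omega$ lies in $P_\mu$.*

*Proof.* **Two properties of $m$.** Conjugation by $\lambda(t)$ multiplies the matrix block from weight $i$ to weight $j$ by $t^{j-i}$. For an element of $P_\lambda$, this block must therefore vanish when $j<i$. So $P_\lambda$ preserves, for each $i$, the sum of the weight spaces of weight at least $i$. This gives
$$m(p\cdot\lambda)=m(\lambda)\qquad(p\in P_\lambda).\tag{2}$$

Fix a maximal torus $T$. For $g\in G$, let $\Phi_g$ be the set of $T$-weights occurring in elements of $g\Omega$. Then
$$m(g^{-1}\cdot\nu)=\min_{\chi\in\Phi_g}\langle\chi,\nu\rangle\qquad(\nu\in\Lambda(T)).\tag{3}$$
In particular, for cocharacters of a common maximal torus,
$$m(\lambda+\nu)\ge m(\lambda)+m(\nu).\tag{4}$$

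**The maximum exists.** Every cocharacter is conjugate into $T$. By (3), maximizing $m(\lambda)/\|\lambda\|$ amounts to finding a shortest rational vector in the union of the polyhedra
$$Q_g=\{v\in V_T:\ \langle\chi,v\rangle\ge1\text{ for all }\chi\in\Phi_g\}.$$
Only finitely many distinct $Q_g$ occur, since $E$ has finitely many $T$-weights. None contains $0$, and by hypothesis one is nonempty. So their union has a shortest vector $v\ne0$, say $v\in Q_g$.

This vector is rational: it is the orthogonal projection of $0$ onto the rational affine subspace defined by those inequalities of $Q_g$ that are equalities at $v$. Take $\mu=g^{-1}\cdot(Nv)$, where the positive integer $N$ clears denominators.

**The parabolic subgroup is invariant.** Suppose that $g\Omega=\Omega$. Then $g\cdot\mu$ has the same norm and the same value of $m$ as $\mu$. By (F2), we can conjugate $\mu$ within $P_\mu$, and $g\cdot\mu$ within $P_{g\cdot\mu}$, to cocharacters $\mu_1,\mu_2$ of a common maximal torus. By (2) and (4),
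$$c\bigl(\|\mu_1\|+\|\mu_2\|\bigr)=m(\mu_1)+m(\mu_2)\le m(\mu_1+\mu_2)\le c\,\|\mu_1+\mu_2\|.$$
So equality holds in the triangle inequality for two Euclidean vectors of equal length, and $\mu_1=\mu_2$. Hence
$$P_\mu=P_{\mu_1}=P_{\mu_2}=gP_\mu g^{-1},$$
and $g\in P_\mu$ by (F2). ∎

*Proof of Theorem A.* Take $f$ from Proposition 1 and put $\Omega=Kf$. By (F3), this set lies in a finite-dimensional rational $G$-module.

Let $\lambda$ be top and let $a\in K$. The $\lambda$-weights of $af$ are the $(a^{-1}\cdot\lambda)$-weights of $f$. They are positive, because $a^{-1}\cdot\lambda$ is also top. Thus $m(\lambda)>0$.

Lemma 2 gives a proper parabolic subgroup $P_\mu$ containing $K$. Since $H\subseteq K$, the simplex $x_{P_\mu}$ belongs to $Y$, and $K$ stabilizes it. ∎

## 4. Supplement: proof of Theorem B

The angular metrics on the apartments define the usual metric $\delta$ on $X$. Automorphisms of $X$ act isometrically, since the shape of a chamber is determined by the Coxeter diagram. A nonzero cocharacter $\lambda$ determines a point $\hat\lambda=\lambda/\|\lambda\|$ of $X$, which is unchanged when $\lambda$ is conjugated within $P_\lambda$. See [Se] and [BMR12, §2.4] for this description.

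We use two further standard facts:

- $X$ is a complete CAT(1) space [BH, Thm. II.10A.4].
- In a complete CAT(1) space, a nonempty set of circumradius $r<\pi/2$ lies in the closed $r$-ball about a unique point, called its circumcentre [BH, Prop. II.2.7].

Keep $\Omega=Kf$, $m$, $\mu$ and $c$ from the proof of Theorem A, so that $\hat\mu\in Y$. Given $\lambda\neq0$, conjugate $\lambda$ and $\mu$ within their own parabolic subgroups into a common maximal torus. By (2) and (4), for every positive integer $N$,
$$Nc\|\mu\|+m(\lambda)\le m(N\mu+\lambda)\le c\,\|N\mu+\lambda\|.$$
Subtracting $Nc\|\mu\|$ and letting $N\to\infty$ gives
$$m(\lambda)\le c\,\|\lambda\|\cos\delta(\hat\mu,\hat\lambda).\tag{5}$$

**Part (1).** Whenever $H\subseteq P_\lambda$, the right side of equation (1) is a polynomial in $t$, so $f$ has no negative $\lambda$-weights. The set of such $\lambda$ is $K$-stable, so $m(\lambda)\ge0$ for all of them. By (5), $\delta(\hat\mu,\hat\lambda)\le\pi/2$. These points $\hat\lambda$ are dense in every simplex of $Y$, which proves the claim.

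**Part (2).** Let $\sigma$ be a $d$-simplex of $Y$. Its barycentre $b_\sigma$ is the normalized sum of its vertices. In an apartment containing $\sigma$ and $\hat\mu$, the function $\cos\delta(\hat\mu,\cdot)$ is the restriction of a linear form.

This form is nonnegative on $\sigma$ by part (1). It is positive somewhere on $\sigma$ by (5), since $m$ is positive on top cocharacters. It is therefore positive at $b_\sigma$, so $\delta(\hat\mu,b_\sigma)<\pi/2$.

These distances take only finitely many values. Indeed, $G$ moves each pair $(\hat\mu,\sigma)$ into one fixed apartment. That apartment has finitely many simplices and meets the orbit $G\hat\mu$ in a single Weyl group orbit.

Hence the set $B$ of all the $b_\sigma$ has circumradius less than $\pi/2$. Let $z$ be its circumcentre. Every automorphism of $X$ that stabilizes $Y$ preserves $B$, and so fixes $z$. In particular $H$ fixes $z$, and thus stabilizes the smallest simplex containing $z$. That simplex belongs to $X^H=Y$. ∎
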